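\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ad{\mathsf{AD}}
\newcommand\zf{\mathsf{ZF}}
\newcommand\zfc{\mathsf{ZFC}}
\newcommand\dc{\mathsf{DC}}
\newcommand\HC{\mathrm{HC}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Run{\mathcal{R}}
\newcommand\ran{\operatorname{ran}}
\newcommand\res{{\upharpoonright}}
\newcommand\cat{{}^\frown}

\begin{document}
\title{Definable Long Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\zfc$ with the determinacy of all games on $\R$ whose payoff is ordinal definable from a real is equiconsistent with $\zfc$ with $\omega^2$ Woodin cardinals. For each longer fixed countable length, we prove an equiconsistency with a generalized Solovay measure.
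\end{abstract}
\maketitle

\section{Introduction}

Let $\gamma$ be a countable ordinal and $X$ a set. In a game of length $\gamma$ on $X$, two players build a sequence $z\in X^\gamma$ one term at a time. Player I moves at even stages, limits included, and Player II at odd stages. Player I wins if $z$ lies in a given payoff set. The game is \emph{determined} if either player has a winning strategy. We call it \emph{definable} if its payoff is ordinal definable from a real.

The axioms $\ad$ and $\ad_\R$ assert the determinacy of all games of length $\omega$ on $\N$ and on $\R$, respectively. They contradict the Axiom of Choice, so in $\zfc$ one restricts them to definable games. For $\ad$ this does not change the consistency strength. Strategies are reals, so definable determinacy gives $\ad$ in $L(\R)$, and one returns to $\zfc$ by homogeneous forcing. By Woodin's theorem, both theories are equiconsistent with infinitely many Woodin cardinals (see \cite{KW}). At the other extreme, Woodin obtained a model in which all definable games of length $\omega_1$ are determined from an iterable model with a Woodin limit of Woodin cardinals (see \cite{Ne}), and M\"uller \cite{Mu} conjectured that this is essentially optimal.

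Between these lengths, exact results have concerned simple payoff sets. The difference hierarchy over the coanalytic sets is treated by Neeman \cite{Ne}, Trang and Woodin \cite{Tr13}, and Gappo and M\"uller \cite{GM}, and projective sets by Aguilera and M\"uller \cite{AM}. To our knowledge, the strength of full definable determinacy was not known for games on $\R$, nor for any countable length from $\omega^2$ on. The obvious source of models is $\ad_\R$, whose strength is that of a cardinal $\lambda$ which is a limit of Woodin and of ${<}\lambda$-strong cardinals (Steel and Woodin; see \cite{Mu}). Far less is needed:

\begin{maintheorem}
The following theories are equiconsistent:
\begin{enumerate}
\item $\zfc$ $+$ every definable game of length $\omega$ on $\R$ is determined;
\item $\zfc$ $+$ every definable game of length $\omega^2$ on $\N$ is determined;
\item $\zfc$ $+$ there are $\omega^2$ Woodin cardinals.
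\end{enumerate}
\end{maintheorem}

The new content is the upper bound. It is proved in Section \ref{SectModel} for all lengths $\omega^{1+\alpha}$, $1\le\alpha<\omega_1$, from $\ad$ and a measure depending on $\alpha$ (Theorem \ref{main}). Section \ref{SectRemarks} shows that this hypothesis is optimal for each $\alpha$ and deduces the theorem above.

Our starting point is Aguilera's theorem \cite{Ag} that $\omega^2$ Woodin cardinals yield an admissible set satisfying $\ad_\R$. His idea is to pass to a small class of sets which is closed under the real game quantifier and has scales. Third periodicity then gives strategies within the class. This cannot work directly for all definable sets. Suppose Player I plays a real $x$ and Player II must answer with a real not ordinal definable from $x$. Under (1) she wins, but she has no definable winning strategy.

We therefore apply the idea to a least counterexample. The winner of a game will play as in the Third Periodicity Theorem. In place of a scale, he uses \emph{all} the norms in a countable set which grows during the run. We force that these countable sets are adequate for the purpose. If the forcing were to fail, a least level of the ground model would witness the failure. The norms definable over that level behave like a scale, and this gives a contradiction.

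Several ingredients are classical. The comparison games are those of Moschovakis \cite[Chapter 6]{Mo} and of Martin \cite{Ma}. Replacing a block of moves by a strategy is due to Blass \cite{Bl}. Averaging countable subgames by a normal measure goes back to Martin and Woodin, and is also used in \cite[Section 4]{Ag}. The analysis of the least level is modelled on the construction of scales in $L(\R)$ by Martin and Steel \cite{MS} and Steel \cite{St}. We prove what we need of all this. Throughout, $\R=\N^\N$.

\section{Preliminaries}\label{SectPrel}

We work in $\zf+\dc$. Fix the usual coding of the elements of $\HC$, the set of hereditarily countable sets, by reals. For $\beta<\omega_1$, let $\Run_\beta$ be the space of runs of length $\omega^{1+\beta}$ on $\N$, with the product topology. Put $\theta(0)=0$ and $\theta(\beta)=\omega^{-1+\beta}$ for $\beta\geq1$. Thus $\theta(1)=1$, $\theta(2)=\omega$, and $\omega^{1+\beta}=\omega^2\cdot\theta(\beta)$ for $\beta\geq 1$.

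A \emph{tower} is a countable sequence $\vec\sigma=\langle\sigma_\xi:\xi<\theta\rangle$ of countable elementary substructures of $(\HC,\in)$ such that $\vec\sigma\res\xi\in\sigma_\xi$ for all $\xi$. Towers are increasing. The restriction of a tower to an interval is, after reindexing, again a tower, which we call a \emph{segment}.

\begin{definition}
Let $1\le\alpha<\omega_1$. An \emph{$\alpha$-measure} is a countably complete ultrafilter $\mu$ on the towers of length $\theta(\alpha)$ with the two properties below. For $1\le\beta\le\alpha$, we write $\mu_\beta$ for the image of $\mu$ under restriction to $\theta(\beta)$.
\begin{enumerate}
\item (Fineness) For each $x\in\HC$, almost every tower has $x\in\sigma_0$.
\item (Normality) If $B_x\in\mu_\beta$ for all $x\in\HC$, then almost every tower has the following property: each of its segments of length $\theta(\beta)$ belongs to $B_x$ for every $x$ in the first term of that segment.
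\end{enumerate}
\end{definition}

Each $\mu_\beta$ is a $\beta$-measure. By fineness, normality for $\beta=1$, and the Tarski--Vaught test, for every $U\subseteq\HC$:
\begin{equation}\label{eqElem}
\text{almost every tower has all its terms elementary in }(\HC,\in,U).
\end{equation}
Via the coding, a $1$-measure amounts to a normal fine measure on $\mathcal P_{\omega_1}(\R)$. In general, these are versions of the generalized Solovay measures of Woodin and Trang \cite{Tr13}.

For $\beta\geq1$ and $z\in\Run_\beta$, cut $z$ into $\theta(\beta)$ blocks of length $\omega^2$, and each block into subblocks of length $\omega$. In each subblock, each player produces a real. Let $t(z)$ be the sequence whose $\xi$th term is the set of elements of $\HC$ coded by the reals produced in block $\xi$.

For the rest of this section, assume $\ad$ and fix an $\alpha$-measure $\mu$. For $1\le\beta\le\alpha$, choose ordinals $\beta_n$ as follows. If $\beta$ is a successor, each $\beta_n$ is its predecessor. If $\beta$ is a limit, the $\beta_n$ are nonzero and increase to $\beta$. Fix a real $w$ coding $\alpha$ and these choices. We use $w$ to identify each $\Run_\beta$ homeomorphically with $\R$, and we consider only towers with $w\in\sigma_0$. A run in $\Run_\beta$ is a sequence $(y_0,y_1,\dots)$ of \emph{rounds}, where $y_n\in\Run_{\beta_n}$ if $\beta\geq1$, and $y_n\in\N^2$ if $\beta=0$.

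Let $\vec\sigma$ be a tower of length $\theta(\beta)$. If $\beta\geq2$, cut it into consecutive segments $\vec\sigma^{[n]}$ of length $\theta(\beta_n)$, and let $\vec\sigma^{\geq n}$ be the tail beginning with $\vec\sigma^{[n]}$. If $\beta\le1$, let $\vec\sigma^{[n]}$ be empty and $\vec\sigma^{\geq n}=\vec\sigma$. In either case $\vec\sigma^{\geq n}$ has length $\theta(\beta)$. Write $\tau_n$ for its first term. When $\beta=0$, we set $\tau_n=\HC$ and let ``almost every'' refer to the empty tower.

We define \emph{local games} $L_\beta(\vec\sigma)$, whose plays have \emph{outcomes} in $\Run_\beta$. The game $L_0(\varnothing)$ is the usual game of length $\omega$ on $\N$, and a play is its own outcome. If $\beta\geq1$, round $n$ of $L_\beta(\vec\sigma)$ consists of two moves:
\begin{enumerate}
\item Player I plays a strategy $\pi\in\tau_{n+1}$ for himself in $L_{\beta_n}(\vec\sigma^{[n]})$;
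\item Player II plays a complete play $r\in\tau_{n+1}$ of that game which follows $\pi$.
\end{enumerate}
If $y_n$ is the outcome of $r$, the outcome of the whole play is $(y_0,y_1,\dots)$. This recursion is definable over $\HC$ from $w$. By elementarity, legal moves always exist and $y_n\in\tau_{n+1}$. A local game has length $\omega$ and countably many positions, so $\ad$ applies to it. What remains of $L_\beta(\vec\sigma)$ after $n$ rounds depends only on $n$ and $\vec\sigma^{\geq n}$. We denote it by $L^n_\beta(\vec\sigma^{\geq n})$. This makes sense for any tower of length $\theta(\beta)$ in place of $\vec\sigma^{\geq n}$.

Let $P$ be one of the players and $P'$ the other. A set $A\subseteq\Run_\beta$ is \emph{$P$-large} if, for almost every $\vec\sigma$, $P$ can force the outcome of $L_\beta(\vec\sigma)$ into $A$. A subset of $\N^2$ is $P$-large if $P$ can force a pair of moves into it. By $\ad$, a set is $P$-large if, and only if, its complement is not $P'$-large. In particular, each $P$-large set meets each $P'$-large set.

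\begin{lemma}\label{LemRound}
Fix $\beta\le\alpha$ and $n$, and let $\langle B_x:x\in\HC\rangle$ be a family of sets of possible $n$th rounds. For almost every $\vec\sigma$, whenever $x\in\tau_n$ and $B_x$ is $P$-large, $P$ can force $y_n\in B_x$ in round $n$ of $L_\beta(\vec\sigma)$.
\end{lemma}
\begin{proof}
This is trivial if $\beta=0$. Otherwise, for almost every $\vec\sigma$ and all such $x$, $P$ has a strategy forcing the outcome of $L_{\beta_n}(\vec\sigma^{[n]})$ into $B_x$. This holds by definition if $\beta=1$, and by normality if $\beta\geq2$. By \eqref{eqElem}, we may assume there is such a strategy in $\tau_{n+1}$. If $P$ is Player I, he plays it. If $P$ is Player II, she answers $\pi$ with the play of $\pi$ against it.
\end{proof}

\begin{lemma}\label{LemPlan}
Suppose we are given sets $\mathcal S_n\subseteq\HC$ of states, $s_0\in\mathcal S_0$, and a relation ``$s'$ follows $s$ via $y$'' between $s\in\mathcal S_n$, $s'\in\mathcal S_{n+1}$ and possible $n$th rounds $y$. Suppose that for each state $s$, the set of $y$ via which some state follows $s$ is $P$-large. Then the set of $(y_0,y_1,\dots)\in\Run_\beta$ for which there are $s_1,s_2,\dots$, with $s_{n+1}$ following $s_n$ via $y_n$ for all $n$, is $P$-large.
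\end{lemma}
\begin{proof}
Almost every $\vec\sigma$ has $s_0\in\tau_0$, satisfies Lemma \ref{LemRound} for these sets and all $n$, and satisfies \eqref{eqElem} for the given relation. Fix such a tower. If $s_n\in\tau_n$, then $P$ can force a round $y_n$ via which some state follows $s_n$. Since $y_n\in\tau_{n+1}$, there is such a state $s_{n+1}\in\tau_{n+1}$. As the local game has countably many positions, $\dc$ turns this into a strategy.
\end{proof}

\begin{lemma}\label{LemTower}
If $B\in\mu$, then $\{z\in\Run_\alpha:t(z)\in B\}$ is large for both players.
\end{lemma}
\begin{proof}
We show by induction on $\beta\geq1$ that $P$ can force $t(z)=\vec\sigma$ in $L_\beta(\vec\sigma)$. If $\beta=1$, $P$ uses the successive rounds to produce all the reals of $\sigma_0$. The reals produced by $P'$ also lie in $\sigma_0$, and $\sigma_0$ is exactly the set of objects coded by its reals. If $\beta\geq2$, then by induction $P$ has a strategy in $L_{\beta_n}(\vec\sigma^{[n]})$ forcing $t(y_n)=\vec\sigma^{[n]}$. By elementarity there is one in $\tau_{n+1}$, and $P$ uses it as in Lemma \ref{LemRound}.
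\end{proof}

A \emph{norm} is a prewellordering of $\R\times\Run_\beta$. The first coordinate is a parameter. A norm on $\Run_\beta$ is regarded as one which ignores the parameter, and we then omit parameters. For a set $A$, $\chi_A$ is the norm with at most two classes which puts $A$ below its complement. A \emph{position with $n$ rounds} is a tuple $(u,y_0,\dots,y_{n-1})$, where $u\in\R$ is a parameter.

Fix $P$ and a norm $f$. Given positions $p,q$ with $n$ rounds and a tower $\vec\rho$ of length $\theta(\beta)$, the game $H_f(p,q;\vec\rho)$ is as follows. Two players, F and S, play $L^n_\beta(\vec\rho)$ on two boards at once. F has the role of $P$ on the first board and of $P'$ on the second, and S has the remaining roles. At each turn S moves first, on the board where that turn belongs to S, and then F moves on the other board. The two outcomes are appended to $p$ and $q$, respectively. F wins if the first result is less than or equal to the second in $f$.

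Write $p\preceq_f q$ if F has a winning strategy for almost every $\vec\rho$. The dependence on $P$ is suppressed. By normality, for almost every $\vec\sigma$, all $n$, and all positions $p,q\in\tau_n$ with $n$ rounds,
\begin{equation}\label{eqLocal}
p\preceq_f q\iff\text{F has a winning strategy in }H_f(p,q;\vec\sigma^{\geq n}).
\end{equation}

\begin{lemma}\label{LemPwo}
The relation $\preceq_f$ prewellorders the positions with $n$ rounds.
\end{lemma}
\begin{proof}
Transitivity follows by composing strategies for F. Reflexivity, totality and wellfoundedness all follow once we show that there is no sequence with $p_i\not\preceq_f p_{i+1}$ for every $i$. Suppose there is one. Then there is a single $\vec\rho$ such that S has winning strategies $\pi_i$ in all the games $H_f(p_i,p_{i+1};\vec\rho)$. Play on boards $0,1,2,\dots$ at once. At a turn of $P$, move arbitrarily on board $0$ and let $\pi_i$ move on board $i+1$. At a turn of $P'$, let $\pi_i$ move on board $i$. The play on boards $i$ and $i+1$ follows $\pi_i$. Hence the results form an infinite descending sequence in $f$, which is impossible.
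\end{proof}

We say that a round $y$ is \emph{$f$-best at $p$} if $\{y':p\cat y'\prec_f p\cat y\}$ is not $P$-large. Given norms $f_0,f_1,\dots$, we write $f_{\le n}$ for the lexicographic product of $f_0,\dots,f_n$. A run $(y_0,y_1,\dots)$ is \emph{optimal} for this sequence if each $y_n$ is $f_{\le n}$-best at $(y_0,\dots,y_{n-1})$.

\section{A model of definable determinacy}\label{SectModel}

\begin{theorem}\label{main}
Assume $\zf+\dc+\ad$. Let $1\le\alpha<\omega_1$ and let $\mu$ be an $\alpha$-measure. Then $L(\R)[\mu]$ has a generic extension with the same reals which satisfies $\zfc+\mathsf{CH}$, and in which every game of length $\omega^{1+\alpha}$ on $\N$ with payoff definable from a countable sequence of ordinals is determined.
\end{theorem}

The hypotheses remain true in $K=L(\R)[\mu]$, so we work in $K$. Let $D=\mathcal P(\HC)$. Note that $\HC\subseteq D$.

\begin{definition}
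A countable set $X\subseteq D$ is \emph{good} if the following holds for all $\beta\le\alpha$ and both players $P$. Suppose $A\in X$ is a $P$-large subset of $\Run_\beta$, and $f_1,f_2,\dots$ enumerates the norms on $\Run_\beta$ which belong to $X$, possibly with repetitions. Then every run whose rounds lie in $X$ and which is optimal for $\chi_A,f_1,f_2,\dots$ belongs to $A$.
\end{definition}

The proof rests on two lemmata.

\begin{lemma}\label{LemBest}
For every norm $f$ and position $p$, the set of rounds which are $f$-best at $p$ is $P$-large.
\end{lemma}

\begin{lemma}\label{LemGood}
Let $\to$ be a binary relation on a set $W$, and let $c$ assign a nonempty countable subset of $D$ to each element of $W$. Suppose that for all $s\in W$ and $d\in D$ there is $s'$ with $s\to s'$ and $c(s)\cup\{d\}\subseteq c(s')$. Then each $s_0\in W$ begins a sequence $s_0\to s_1\to\cdots$ such that the sets $c(s_n)$ increase and their union is good.
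\end{lemma}

We first derive the theorem from them. Let $\mathbb P$ consist of all functions $p:\eta\to D$, with $0<\eta<\omega_1$, such that $\ran(p\res\lambda)$ is good for every limit ordinal $\lambda\le\eta$. It is ordered by extension. Any element of $D$ can be appended to any condition.

\begin{lemma}\label{LemForcing}
The intersection of countably many dense open subsets of $\mathbb P$ is dense. Moreover, any two conditions have extensions below which $\mathbb P$ is isomorphic.
\end{lemma}
\begin{proof}
Let $E_n$, $n\in\N$, be dense and open, and let $p\in\mathbb P$. Apply Lemma \ref{LemGood} to $W=\mathbb P\times\N$, starting from $(p,0)$. Here $c(q,n)=\ran q$, and $(q,n)\to(q',n+1)$ if $q'\in E_n$ properly extends $q$. The union of the resulting conditions has good range. It is therefore a condition, and it lies in every $E_n$.

Now let $W=\mathbb P\times\mathbb P$ and $c(p,q)=\ran p\cup\ran q$. Put $(p,q)\to(p',q')$ if $p'$ and $q'$ properly extend $p$ and $q$, and $c(p,q)\subseteq\ran p'\cap\ran q'$. By the first part, each condition extends to one whose range includes any given countable subset of $D$, so Lemma \ref{LemGood} applies. Taking unions, we see that any $p,q$ have extensions $p^*,q^*$ with the same range. The map $p^*\cat r\mapsto q^*\cat r$ is the required isomorphism.
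\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G\subseteq\mathbb P$ be generic over $K$, and let $g=\bigcup G$. By Lemma \ref{LemForcing}, $K[G]$ has no new $\omega$-sequences of elements of $K$. Hence $g$ maps $\omega_1$ onto $D$, and $g[\lambda]$ is good for each countable limit ordinal $\lambda$. Every element of $K$ is definable from $\mu$, ordinals and a real, so $K[G]$ satisfies $\zfc+\mathsf{CH}$.

By the second part of Lemma \ref{LemForcing}, each subset of $\Run_\alpha$ definable in $K[G]$ from parameters in $K$ belongs to $K$. Such a set is I-large, or else its complement is II-large. It thus suffices to prove the following by induction on $\beta\le\alpha$: if $A\in K$ is a $P$-large subset of $\Run_\beta$, then in $K[G]$ Player $P$ has a strategy forcing the run into $A$. The notions large, best and good are all computed in $K$.

For $\beta=0$ this holds by definition. Let $\beta\geq1$. As the game proceeds, $P$ chooses countable ordinals $\eta_0<\eta_1<\cdots$ and norms $f_n$. The set $g[\eta_0]$ contains $A$ and the norm $f_0=\chi_A$. After round $n$ has produced $y_n$, he chooses $\eta_{n+1}$ with $y_n\in g[\eta_{n+1}]$, and a norm $f_{n+1}\in g[\eta_{n+1}]$ on $\Run_\beta$. By bookkeeping, he arranges that every norm on $\Run_\beta$ in any $g[\eta_m]$ is eventually chosen.

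At the start of round $n$, the set of $f_{\le n}$-best rounds at the current position belongs to $K$, and is $P$-large by Lemma \ref{LemBest}. By the induction hypothesis, $P$ has a strategy forcing $y_n$ into this set, and he follows it. Since $K[G]$ satisfies Choice, this describes a strategy for the whole game. Each resulting run is optimal for $f_0,f_1,\dots$, and this sequence belongs to $K$. As $g[\sup_n\eta_n]$ is good, the run is in $A$.
\end{proof}

It remains to prove the two lemmata.

\begin{proof}[Proof of Lemma \ref{LemBest}]
If all rounds are best, we are done. Otherwise, by Lemma \ref{LemPwo}, choose a round $y$ which is not best with $p\cat y$ minimal. Then $\{y':p\cat y'\prec_f p\cat y\}$ is $P$-large and consists of best rounds.
\end{proof}

The proof of Lemma \ref{LemGood} needs some preparation. The next lemma contains the periodicity argument, in a form that we shall use twice.

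\begin{lemma}\label{LemChain}
Let $A\subseteq\R\times\Run_\beta$, and let $f_0=\chi_A,f_1,f_2,\dots$ be norms. Write $\preceq_n$ for $\preceq_{f_{\le n}}$. Let $p_n,q_n$ be positions with $n$ rounds such that:
\begin{enumerate}
\item the section of $A$ at the parameter of $p_0$ is $P$-large;
\item $q_n\preceq_n p_n$;
\item $p_{n+1}=q_n\cat y_n$, where $y_n$ is $f_{\le n}$-best at $q_n$.
\end{enumerate}
Then there are $x_n\in A$ extending $p_n$ such that, for each $i$, all but finitely many $x_n$ are $f_i$-equivalent.
\end{lemma}
\begin{proof}
We first show that $C_n=\{y:p_{n+1}\preceq_n p_n\cat y\}$ is $P'$-large. Suppose not, so that its complement is $P$-large. By (3), the set $C'=\{y:p_{n+1}\preceq_n q_n\cat y\}$ is $P'$-large. Choose $\vec\sigma$ with $p_n,q_n\in\tau_0$ which satisfies \eqref{eqLocal} for $f_{\le n}$ and Lemma \ref{LemRound} for these two large sets. By (2), F has a winning strategy in $H_{f_{\le n}}(q_n,p_n;\vec\sigma^{\geq n})$. Against it, let S force a round $y\in C'$ on the first board and a round $y'\notin C_n$ on the second. F still has a winning strategy afterwards, and $y,y'\in\tau_{n+1}$. By \eqref{eqLocal},
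\[q_n\cat y\preceq_n p_n\cat y'\prec_n p_{n+1}\preceq_n q_n\cat y,\]
a contradiction.

By countable completeness, fix $\vec\sigma$ such that all $p_n$ lie in $\tau_0$, \eqref{eqLocal} holds for every $f_{\le n}$, $P$ can force the outcome of $L_\beta(\vec\sigma)$ into the section in (1), and $P'$ can force round $n$ into $C_n$ for every $n$. We play on boards $0,1,2,\dots$. Board $n$ is opened at the start of round $n$, with the position $p_n$. From then on, if $n>0$, it is linked to board $n-1$ by a winning strategy for F in a comparison game for $f_{\le n-1}$, in which board $n$ is the first board.

During round $n$, boards $0,\dots,n$ are open. At a turn of $P$, we move on board $0$ by his strategy for (1), and the links supply moves on boards $1,\dots,n$, in that order. At a turn of $P'$, we move on board $n$ by a strategy forcing the round into $C_n$, and the links supply moves on boards $n-1,\dots,0$. At the end of the round, board $n$ shows $p_n\cat y$ for some $y\in C_n\cap\tau_{n+1}$. By \eqref{eqLocal}, F has a winning strategy in $H_{f_{\le n}}(p_{n+1},p_n\cat y;\vec\sigma^{\geq n+1})$. This is the next link.

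Let $x_n$ be the result on board $n$. Then $x_0\in A$, and $x_{n+1}$ is less than or equal to $x_n$ in $f_{\le n}$. Since $f_0=\chi_A$, every $x_n$ is in $A$. For each $i$, the sequence $\langle x_n:n\geq i\rangle$ is nonincreasing in $f_{\le i}$, so its terms are eventually equivalent.
\end{proof}

Assume from now on, towards a contradiction, that Lemma \ref{LemGood} fails. Consider the following theory $T$, in the language with $\in$, a predicate for $\mu$, and a constant for $w$. It contains:
\begin{enumerate}
\item a finite fragment of $\zf+\dc$ in this language, large enough for the arguments below;
\item the sentences ``$V=L(\R)[\mu]$'', ``$\mathcal P(\HC)$ exists'', ``$\mu$ is an ultrafilter on the towers of length $\theta(\alpha)$'', and ``Lemma \ref{LemGood} fails'';
\item the full Separation schema for subsets of $\HC$.
\end{enumerate}
Item (3) holds in every level $L_\gamma(\R)[\mu]$ which contains $D$. By the Reflection Theorem, some level satisfies $T$. Let $M=L_\gamma(\R)[\mu]$ be the least one. The word \emph{$M$-definable} will mean definable over $M$ in the language of $T$, without further parameters.

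Since $M$ contains $\HC$ and satisfies (3), it computes correctly the notions of Section \ref{SectPrel} for the sets belonging to it. The same is true of goodness, for sets countable in $M$. In particular, if $f$ is an $M$-definable norm, then $f\in M$, and both $\preceq_f$ and the relation ``$y$ is $f$-best at $p$'' are $M$-definable.

There is an $M$-definable surjection $\Phi:\gamma\times\R\to M$. Hence the elements of $M$ definable from reals form an elementary substructure. Its transitive collapse fixes the subsets of $\HC$, so it is a level of $L(\R)[\mu]$ satisfying $T$. By minimality it is $M$. Thus \emph{every element of $M$ is definable in $M$ from a real}.

Let $I\subseteq\N$ be infinite. A sequence $\langle u_k:k\in I\rangle$ of reals, tuples of reals, or positions \emph{settles} if, for every $M$-definable prewellordering, all but finitely many of its terms are equivalent. Such a sequence converges. Each formula has an eventual truth value along it, and its image under an $M$-definable map again settles.

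\begin{lemma}\label{LemExt}
Let $\beta\le\alpha$, and let $A\subseteq\R\times\Run_\beta$ be $M$-definable. Suppose $\langle u_k:k\in I\rangle$ settles and the section of $A$ at each $u_k$ is $P$-large. Let $Z$ be the set of $z\in\Run_\beta$ for which there are an infinite $J\subseteq I$ and a settling sequence $\langle(u_k,z_k):k\in J\rangle$ of elements of $A$ with $z_k\to z$. Then $Z$ is $P$-large.
\end{lemma}
\begin{proof}
We use induction on $\beta$. Enumerate the $M$-definable norms on $\R\times\Run_\beta$ as $f_0=\chi_A,f_1,\dots$. A state in $\mathcal S_n$ is a settling sequence $\langle p_k:k\in J\rangle$ of positions with $n$ rounds. The initial state is $\langle u_k:k\in I\rangle$. The states which follow $\langle p_k:k\in J\rangle$ via $y$ are the settling sequences $\langle p_k\cat y_k:k\in J'\rangle$, with $J'\subseteq J$, such that $y_k$ is $f_{\le n}$-best at $p_k$ and $y_k\to y$.

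We check the hypothesis of Lemma \ref{LemPlan}. By Lemma \ref{LemBest}, the set of best rounds at each $p_k$ is $P$-large. If $\beta\geq1$, apply the induction hypothesis for $\beta_n$, with positions as parameters. Suppose $\beta=0$. If $P$ is Player I, consider the least $a$ such that all pairs $(a,b)$ are best at $p_k$. It is independent of $k$ for large $k$, and some state follows via each $(a,b)$. If $P$ is Player II, use instead, for each $a$, the least $b$ such that $(a,b)$ is best at $p_k$.

By Lemma \ref{LemPlan}, it suffices to show that $z=(y_0,y_1,\dots)\in Z$ whenever there are states $\langle p^n_k:k\in I_n\rangle$, starting from the initial one and following one another via $y_0,y_1,\dots$. Choose an increasing sequence $k(n)\in I_n$ such that the positions $p^n_k$, for $k\geq k(n)$ in $I_n$, are all equivalent in $\preceq_{f_{\le n}}$. Then
\[p_n=p^n_{k(n)}\quad\text{and}\quad q_n=p^n_{k(n+1)}\]
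satisfy the hypotheses of Lemma \ref{LemChain}. We obtain a settling sequence of elements $(u_{k(n)},z_{k(n)})$ of $A$ extending the $p_n$. For $n>m$, the $m$th round of $z_{k(n)}$ is the last round of $p^{m+1}_{k(n)}$, and these converge to $y_m$. Hence $z_{k(n)}\to z$.
\end{proof}

\begin{lemma}\label{LemLimit}
Suppose $\langle u_k:k\in I\rangle$ settles and has limit $u$. For each formula $\varphi$, $M\models\varphi(u)$ if, and only if, $M\models\varphi(u_k)$ for all large $k$.
\end{lemma}
\begin{proof}
Consider the partial order of settling sequences $\langle\vec u_k:k\in J\rangle$ of $m$-tuples of reals, for $m\geq 1$. A condition is extended by shrinking $J$ and adding coordinates. Every condition has extensions of the following kinds.
\begin{enumerate}
\item[(a)] If $M\models\exists v\,\psi(\vec u_k,v)$ for all large $k$, one can add a coordinate $v_k$ with $M\models\psi(\vec u_k,v_k)$.
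\item[(b)] For any real $v$, one can add a coordinate $v_k$ with $v_k\to v$.
\item[(c)] If $h$ is an $M$-definable function with $h(\vec u_k)\in\mu$ for all large $k$, and $C\in\mu$, one can add a coordinate $z_k\in\Run_\alpha$ with $t(z_k)\in h(\vec u_k)$ and $t(\lim_k z_k)\in C$.
\end{enumerate}
These follow from Lemma \ref{LemExt} for Player I. For (a), take $\beta=0$ and let $A$ say that the real produced by Player I is a witness; then $Z$ is nonempty. For (b), take $\beta=0$ and let $A$ be everything; then $Z$ meets the II-large set of runs in which Player II produces $v$. For (c), take $\beta=\alpha$ and let $A$ say that $t(z)\in h(\vec u)$. By Lemma \ref{LemTower}, the relevant sections of $A$ are I-large, and $Z$ meets the II-large set $\{z:t(z)\in C\}$.

Force with this order below $\langle u_k:k\in I\rangle$. In the extension, form a structure $M'$ whose elements are represented by the $M$-definable functions $h:\R^m\to M$, $m\geq1$, applied to the first $m$ coordinates. An atomic formula holds in $M'$ if it holds in $M$ for all large $k$, along any condition in the generic filter with enough coordinates.

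This equivalence extends to all formulas. For the existential step, (a) and genericity give a coordinate $v_k$ such that some $\Phi(\xi,v_k)$ is a witness, and taking the least $\xi$ gives an $M$-definable witness. In particular, $M'\models T$.

An ordinal-valued $h$ is eventually constant along each condition with enough coordinates. This embeds the ordinals of $M'$ into $\gamma$, so we may take $M'$ to be transitive. A real-valued $h$ represents $\lim_k h(\vec u_k)$, which lies in $K$. By (b), every real of $K$ is represented. Therefore $M'=L_{\gamma'}(\R)[\nu]$ for some $\gamma'\le\gamma$, where $\R=\R^K$ and $\nu$ interprets the predicate.

We claim that $\nu$ and $\mu$ agree on the sets of towers in $M'\cap K$. Both are ultrafilters, so otherwise some condition forces that a function $h$ represents a set $B\in K$ with $B\in\nu$ and $B\notin\mu$. We may assume that the condition has enough coordinates, so $h(\vec u_k)\in\mu$ for all large $k$. Apply (c) with $C$ the complement of $B$, and let $z=\lim_k z_k$. The new coordinate represents $z$, so the resulting condition forces $t(z)\in B$. This contradicts $t(z)\in C$.

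By the claim and induction on $\xi\le\gamma'$, $L_\xi(\R)[\nu]=L_\xi(\R)[\mu]$. Thus $M'$ is a level of $L(\R)[\mu]$ satisfying $T$. By minimality, $M'=M$, with the same predicate. Since the coordinate $u_k$ represents $u$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemGood}]
Let $W,\to,c,s_0$ be a counterexample in the sense of $M$. By $\dc$, let $Y$ be a countable elementary substructure of $M$ containing these objects, and let $X=Y\cap D$.

We first show that $X$ is good. Let $A\in X$ be a $P$-large subset of $\Run_\beta$. Let $z$ be optimal for $\chi_A,f_1,f_2,\dots$, where $f_1,f_2,\dots$ enumerates the norms on $\Run_\beta$ in $X$. Apply Lemma \ref{LemChain} with $p_n=q_n$ the first $n$ rounds of $z$. This gives $z_n\in A$ converging to $z$, which are eventually equivalent in each norm in $X$. Some formula defines $A$ in $M$ from a real $u$, and by elementarity we may take $u\in Y$. The section at $u$ of any $M$-definable norm belongs to $X$. Hence $\langle(u,z_n):n\in\N\rangle$ settles, and $z\in A$ by Lemma \ref{LemLimit}.

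By elementarity, there are $s_0\to s_1\to\cdots$ in $Y$ such that the sets $c(s_n)$ increase to $X$. This sequence need not be in $M$. We shall find one in $M$ which resembles it closely enough.

Choose surjections $e_n:\N\to c(s_n)$ in $M$. For $j=(n,i)$, write $d_j=e_n(i)$. If $d_j$ is a $P$-large subset of $\Run_\beta$, let $Z(\beta,P,j)$ be the set of runs with rounds in $X$ which are optimal for $\chi_{d_j}$ followed by some enumeration of the norms on $\Run_\beta$ in $X$. Since $X$ is good, $Z(\beta,P,j)\subseteq d_j$.

Consider the following requirements on a sequence of pairs $(s'_n,e'_n)$ from $M$. We write $d'_j=e'_n(i)$, and let $\beta$ and $P$ vary.
\begin{enumerate}
\item $s'_0=s_0$, $s'_n\to s'_{n+1}$, $c(s'_n)\subseteq c(s'_{n+1})$, and $e'_n$ maps $\N$ onto $c(s'_n)$.
\item $d'_j=d'_l$ exactly when $d_j=d_l$; and $d'_j=d_j$ if either is in $\HC$.
\item $d'_j$ is a norm on $\Run_\beta$ exactly when $d_j$ is, and likewise for being a $P$-large subset of $\Run_\beta$.
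\item Suppose $d_{j_0}$ is a $P$-large subset of $\Run_\beta$, $d_{j_1},\dots,d_{j_n}$ are norms on $\Run_\beta$, and $y_0,\dots,y_n\in X$ are rounds. Then $y_n$ is best at $(y_0,\dots,y_{n-1})$ for the product of $\chi_{d'_{j_0}},d'_{j_1},\dots,d'_{j_n}$ exactly when it is best for the product of $\chi_{d_{j_0}},d_{j_1},\dots,d_{j_n}$.
\item $Z(\beta,P,j)\subseteq d'_j$ whenever the left side is defined.
\end{enumerate}
The sequence $\langle d_j\rangle$ enters these requirements only through one element of $\HC$. That element records those $d_j$ which lie in $\HC$, with their indices, and the countably many truth values in (2)--(4). The sets $Z(\beta,P,j)$ are definable from it. Each instance of a requirement involves only finitely many pairs. So the sequences satisfying them are the infinite branches of a tree which belongs to $M$.

This tree has the branch $\langle(s_n,e_n):n\in\N\rangle$, so it has no rank function. Since $M\models\dc$, it has a branch in $M$. For that branch, let $X'=\bigcup_n c(s'_n)$. Suppose $d'_j$ is a $P$-large subset of $\Run_\beta$, and $z$ has rounds in $X'$ and is optimal for $\chi_{d'_j}$ followed by an enumeration of the norms on $\Run_\beta$ in $X'$. By (2)--(4), $z\in Z(\beta,P,j)$, so $z\in d'_j$ by (5). Thus $X'$ is good. By (1), this contradicts the choice of $W,\to,c,s_0$.
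\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{RemLengths}
In $K[G]$, the conclusion holds for all lengths below $\omega^{1+\alpha+1}$. It suffices to consider $m$ consecutive games of length $\omega^{1+\alpha}$, with payoff $A_m\in K$. For $i<m$, let $A_i$ be the set of $p\in(\Run_\alpha)^i$ such that $\{y:p\cat y\in A_{i+1}\}$ is I-large. These sets belong to $K$. If $\varnothing\in A_0$, Player I can keep the play in the sets $A_i$. Otherwise, Player II can keep it out of them.
\end{remark}

\section{Further Remarks}\label{SectRemarks}

The hypothesis of Theorem \ref{main} cannot be weakened. The argument for this is Solovay's \cite{So}, in the form used for longer games in \cite{Tr13}. We include it because our measures are set up slightly differently.

\begin{proposition}\label{PropConverse}
Assume $\zfc$ and let $1\le\alpha<\omega_1$. If all definable games of length $\omega^{1+\alpha}$ on $\N$ are determined, then an inner model containing $\R$ satisfies $\zf+\dc+\ad$ and has an $\alpha$-measure. For $\alpha=1$, it suffices that all definable games of length $\omega$ on $\R$ be determined.
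\end{proposition}
\begin{proof}
For $U\subseteq\HC$, call a tower a \emph{$U$-tower} if all its terms are elementary in $(\HC,\in,U)$. Let $\mathcal C$ be the filter generated by the sets of all $U$-towers of length $\theta(\alpha)$, as $U$ varies. It is countably complete and fine.

For normality, suppose each $B_x$ lies in the image of $\mathcal C$ under restriction to $\theta(\beta)$. Every $U$-tower extends to longer ones, so $B_x$ contains all $U_x$-towers of length $\theta(\beta)$, for some $U_x$. Let $U=\{(x,y):y\in U_x\}$. A segment of a $U$-tower whose first term contains $x$ is a $U_x$-tower, as required.

Each element of $L(\R)[\mathcal C]$ is ordinal definable from a real, so this model satisfies $\zf+\dc+\ad$. Let $B$ be a set of towers of length $\theta(\alpha)$ in it. Some player has a winning strategy $\Sigma$ in the game where Player I wins if $t(z)\in B$. Let $U$ code $\Sigma$ and a wellordering of $\HC$, and let $\vec\sigma$ be a $U$-tower of length $\theta(\alpha)$.

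Play against $\Sigma$ by producing, in the subblocks of block $\xi$, the reals of $\sigma_\xi$ in their least enumeration. The play before block $\xi$ is definable in $(\HC,\in,U)$ from $\vec\sigma\res\xi$, so it belongs to $\sigma_\xi$. By induction, so does each subblock of block $\xi$. Hence the run satisfies $t(z)=\vec\sigma$. It follows that $B$ or its complement is in $\mathcal C$.

For $\alpha=1$, the same argument applies to the game in which the players alternate playing reals.
\end{proof}

\begin{corollary}
For each recursive ordinal $\alpha\geq1$, the following are equiconsistent:
\begin{enumerate}
\item $\zfc$ $+$ every definable game of length $\omega^{1+\alpha}$ on $\N$ is determined;
\item $\zf+\dc+\ad$ $+$ there is an $\alpha$-measure.
\end{enumerate}
\end{corollary}

In the work of Trang and Woodin, measures on towers of this length correspond to $\omega^{\alpha+1}$ Woodin cardinals (see \cite{Tr13}, and \cite[Theorem 1.5]{GM} for the version with sharps). We use only the first case. This is Woodin's theorem (see \cite{Tr15}) that $\zfc$ with $\omega^2$ Woodin cardinals is equiconsistent with $\zf+\dc+\ad$ together with a normal fine measure on $\mathcal P_{\omega_1}(\R)$.

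\begin{proof}[Proof of the theorem in the introduction]
If (3) is consistent, so is (2), by Woodin's theorem and Theorem \ref{main}. Theory (2) implies (1): a game on $\R$ is a game of length $\omega^2$ on $\N$ in which only one player's moves matter in each subblock. If (1) is consistent, so is (3), by Proposition \ref{PropConverse} and Woodin's theorem.
\end{proof}

By Remark \ref{RemLengths}, every length from $\omega^2$ up to, but not including, $\omega^3$ has this same strength. Martin and Woodin showed that, in $\zf+\dc$, $\ad_\R$ implies determinacy at all fixed countable lengths. The analogue for definable games is false.

\begin{corollary}
If $\zfc$ with $\omega^2$ Woodin cardinals is consistent, then $\zfc$ with the determinacy of all definable games of length $\omega^2$ does not prove the determinacy of all projective games of length $\omega^3$.
\end{corollary}
\begin{proof}
By a theorem of Trang and Woodin (see \cite[Theorem 1.4]{GM}), determinacy of the ${<}\omega^2$-$\boldsymbol\Pi^1_1$ games of length $\omega^3$ yields an active premouse with $\omega^2$ Woodin cardinals. It thus proves the consistency of (3), and hence of (2). Apply the second incompleteness theorem.
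\end{proof}

We have treated one length at a time. The proof of Lemma \ref{LemLimit} keeps the code $w$ for the length fixed, and we have not extended it to all countable lengths at once. In view of the equiconsistency of Trang and Woodin stated in \cite[Theorem 1.6]{GM}, we expect the following.

\begin{conjecture}
The following are equiconsistent:
\begin{enumerate}
\item $\zfc$ $+$ every definable game of fixed countable length on $\N$ is determined;
\item $\zfc$ $+$ there is a cardinal $\lambda$ such that the Woodin cardinals below $\lambda$ have order type $\lambda$.
\end{enumerate}
\end{conjecture}

\end{document}
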